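\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}
\sloppy
\title{A long mollifier optimality problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Levinson's mollifier of the Riemann zeta function is not optimal at all lengths, so that
the conjectures of D.~Farmer and M.~Radziwi\l\l{} on long mollifiers cannot both be true. Under the
Riemann hypothesis and the pair correlation conjecture we disprove the second one and find two terms
of the true asymptotics.
\end{abstract}

\maketitle

In 2012, Maksym Radziwi\l\l{} \cite{rad} asked how well $\zeta$ can be mollified by Dirichlet
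polynomials of arbitrary length. Fix $\theta>0$ and let $T\to\infty$. A {\it mollifier of length
$T^\theta$} is a polynomial $M(s)=\sum_{n\le T^\theta}a(n)n^{-s}$ whose coefficients may depend on
$T$ and satisfy $a(1)=1$, $a(n)\ll_\eps n^\eps$. Its quality is measured by
$$
I(M)=\frac1T\int_T^{2T}\bigl|1-\zeta(\tfrac12+it)M(\tfrac12+it)\bigr|^2dt .
$$
The standard choice is Levinson's mollifier
$$
L_\theta(s)=\sum_{n\le T^\theta}\frac{\mu(n)}{n^s}\Bigl(1-\frac{\log n}{\theta\log T}\Bigr).
$$
One has $I(L_\theta)\to1/\theta$ for $\theta<4/7$ \cite{lev,con}, and the ``$\theta=\infty$''
conjecture of David Farmer \cite{far} predicts this for all $\theta$. Call $L_\theta$ {\it optimal}
if $I(L_\theta)\le I(M)+o(1)$ for every mollifier $M$ of length $T^\theta$. For $\theta<1/2$ it is
optimal: by a result of Soundararajan presented in \cite{rad}, every such $M$ satisfies
\begin{equation}\label{conj}
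\liminf_{T\to\infty} I(M)\ge 1/\theta .
\end{equation}
Radziwi\l\l{} obtained the lower bound $c/\theta$ for all $\theta$ and conjectured that \eqref{conj}
always holds. Together, the two conjectures would make $L_\theta$ optimal for every $\theta$.

We decide whether this is so by viewing it as a question on restricted shifts. Baranov, Belov and
Borichev \cite{bbb} proved that the shifts of a function which stay in a given interval span
everything orthogonal to the exponentials attached to the zeros of its Fourier transform. At height
$T$, in units of $\log T$, the function $\zeta$ has spectrum $[0,1]$, and a mollifier shifts it
inside $[0,\theta+1]$. The same principle then predicts that an optimal error $1-\zeta M$ is built
from these exponentials on all of $[0,\theta+1]$. Levinson's error has this form on $[0,\theta]$,
and we show that it cannot, as a rule, keep it on the last unit interval. We do not apply the
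theorem of \cite{bbb} itself, but prove a version for $\zeta$ with bounds. As there, we divide, and
compare residues and indicator diagrams; a large deviation estimate for the zeros takes the place of
the Beurling--Malliavin theory.

\begin{theorem}\label{TA}
There exists $\theta_0$ such that $L_\theta$ is optimal for at most countably many
$\theta>\theta_0$. In particular, the conjectures of Farmer and Radziwi\l\l{} are not both true.
If the Riemann hypothesis holds, one can take $\theta_0=6$.
\end{theorem}

The first two assertions are unconditional. To refute \eqref{conj} on its own we need Montgomery's
pair correlation conjecture \cite{mon}. It says that for fixed $a<b$ the number of pairs of
ordinates $0<\gamma,\gamma'\le T$ of zeros, counted with multiplicities, with
$a\le(\gamma-\gamma')\frac{\log T}{2\pi}\le b$ is asymptotic to
$$
\frac{T\log T}{2\pi}\Bigl(\mathbf 1_{[a,b]}(0)+\int_a^b\Bigl(1-\frac{\sin^2\pi u}{(\pi u)^2}\Bigr)du\Bigr).
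$$

\begin{theorem}\label{TB}
Assume the Riemann hypothesis and the pair correlation conjecture. Every mollifier of length
$T^\theta$ satisfies $\liminf I(M)\ge1/(\theta+\frac12)$. For $\theta>6$ there exists one with
$|a(n)|\le2$ such that, for every $\eps>0$,
$$
\limsup_{T\to\infty}I(M)\le\frac1{\theta+\frac12}+\frac{C_\eps}{\theta^{3-\eps}} .
$$
Hence \eqref{conj} is false for all sufficiently large $\theta$.
\end{theorem}

The lower bound is essentially due to Radziwi\l\l{} \cite{rad}; what is new is that it is sharp to
the second order. Our mollifiers depend on the zeros near height $T$, and we make no claim about
the optimality of $L_\theta$ for $1/2\le\theta\le6$.

\begin{proof}[Proof of Theorem~\ref{TA}]
Let $\Theta$ be the set of all $\theta>6$ for which $L_\theta$ is optimal. Comparison with $L_{1/4}$
gives
\begin{equation}\label{bdd}
I(L_\theta)\le4+o(1),\qquad\theta\in\Theta .
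\end{equation}

Suppose first that $\zeta(\rho_0)=0$ and $\re\rho_0>1/2$. Here we adapt an argument of Bettin and
Gonek \cite{bg} (see also \cite{dwz}). Put $\mathcal M(u,s)=\sum\mu(n)n^{-s}(u-\log n)_+$. Let
$\theta\in\Theta$, let $U$ be large, and let $X=e^{U/\theta}$. By \eqref{bdd} with $T=e^{u/\theta}$,
$$
\int_{3X/2}^{2X}|\zeta(\tfrac12+it)\mathcal M(u,\tfrac12+it)|^2dt\ll U^2X,\qquad U\le u\le U+1 .
$$
For $\varphi\in C_c^\infty(0,1)$ and any real $t$ we have
$$
m(U):=\sum_n\frac{\mu(n)}{\sqrt n}\varphi(\log n-U)
=\int\mathcal M(u,\tfrac12+it)\,\partial_u^2\bigl[e^{itu}\varphi(u-U)\bigr]du .
$$
Multiply this by $\zeta(\frac12+it)$ and take the mean square over $[3X/2,2X]$. The mean square of
$\zeta$ is bounded below, so $m(U)\ll Ue^{2U/\theta}$. Therefore the left side of the identity
$$
\int m(U)e^{-U(s-1/2)}dU=\frac1{\zeta(s)}\int\varphi(v)e^{v(s-1/2)}dv,\qquad\re s>1,
$$
is analytic for $\re s>1/2+2/\theta$. Choosing $\varphi$ so that the last integral is nonzero at
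$\rho_0$, we get $\theta\le2/(\re\rho_0-1/2)$. Thus $\Theta$ is bounded, and the theorem holds.

For the rest of the paper we assume the Riemann hypothesis. We write $\ell=\log T$ and
$s=\frac12+\eta+it$. The zeros $\rho=\frac12+i\gamma$ are repeated according to multiplicity, and
$x_\gamma=\ell(\gamma-t)$. For $t\asymp T$ we shall use the standard bounds
\begin{equation}\label{inv}
\frac1{\zeta(s)}\ll_{\eps,K} T^{\eps+\min(\eta,0)}\quad(\eps\le|\eta|\le K),\qquad
\sum_{n\le X}\frac{\mu(n)}{n^{1/2+it}}\ll_\eps(XT)^\eps,
\end{equation}
which follow from \cite[Theorem 14.2]{tit}, the functional equation and Perron's formula.
A quantity is {\it negligible} if it is $O(T^{-K})$ for every $K$. By $\|f\|_p$ we denote the norm
of $f(\frac12+it)$ in $L^p([T,2T],dt/T)$, and by $\|f\|_{p,B}$ the same norm over $[T/B,BT]$.
A function has {\it bounded moments} if $\|f\|_{p,B}\ll_{p,B}1$ for all $p,B<\infty$. Cutoff
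functions are real and independent of $T$, and $\hat g(x)=\int g(\alpha)e^{i\alpha x}d\alpha$.

\medskip
We need a substitute for the indicator diagram. Let us write $f\in\PP[a,b]$ if the function $f$
(depending on $T$) is analytic for $T/2\le t\le3T$ and there is $C$ such that, for every $K$,
$$
|f(s)|\ll_K T^C\max(T^{-a\eta},T^{-b\eta}),\qquad|\eta|\le K,\quad T/2\le t\le 3T .
$$
The intervals add under multiplication, and $f^*(s)=\overline{f(1-\bar s)}$ belongs to
$\PP[-b,-a]$. We have $\zeta\in\PP[0,1]$, and mollifiers of length $T^\theta$ are in
$\PP[0,\theta]$. Put
$$
w(s)=\frac1{\sqrt{\pi T}}\int_{T+T^{2/3}}^{2T-T^{2/3}}e^{(s-1/2-i\tau)^2/T}d\tau,\qquad
\langle f,h\rangle=\frac1T\int_T^{2T}(wf\bar h)(\tfrac12+it)\,dt .
$$
For bounded $\eta$ the function $w$ is bounded, and it is negligible if $t\notin(T,2T)$. On the
critical line $0\le w\le1$ and $\|1-w\|_4\to0$. So $w$ can be dropped from $\langle f,h\rangle$ at
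the cost $o(1)$ whenever $\|f\|_2+\|h\|_4\ll1$.

Say that $f$ is of {\it positive spectrum} if $f\in\PP[a,b]$ with $a>0$, or if $f\in\PP[0,b]$ and
$f=\sum_{n\ge2}c_nn^{-s}$ for $\re s\ge2$, with $\sum|c_n|n^{-2}\le T^{O(1)}$. Then
\begin{equation}\label{orth}
\begin{gathered}
\langle f,h\rangle\text{ is negligible if } f\in\PP[a,b],\ h\in\PP[a',b'],\ [a,b]\cap[a',b']=\emptyset;\\
\langle f,1\rangle\text{ is negligible if $f$ is of positive spectrum.}
\end{gathered}
\end{equation}
For the first claim, move the integral of $wfh^*$ far to the right or to the left. For a Dirichlet
series, integrate termwise on $\re s=2$ and use that the Fourier transform of $w$ at $\log n$ is
$O(Te^{-T(\log n)^2/4})$.

Let $f\in\PP[a,b]$, and let $\Psi\in C_c^\infty(\mathbb R)$ be equal to $1$ near $[a,b]$. Up to a
negligible error,
\begin{equation}\label{repr}
f(\tfrac12+it)=\frac\ell{2\pi}\int_{T/2}^{3T}f(\tfrac12+i\tau)\hat\Psi(\ell(\tau-t))\,d\tau,
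\qquad \tfrac23T\le t\le\tfrac52T .
\end{equation}
Indeed, put $k_-(z)=\int_{-\infty}^a\Psi'(\alpha)e^{\alpha z}d\alpha$ and
$k_+(z)=-\int_b^\infty\Psi'(\alpha)e^{\alpha z}d\alpha$, so that $k_\pm(0)=1$. With $s=\frac12+it$,
the right side is $\frac1{2\pi i}\int f(\xi)(k_+-k_-)(\ell(\xi-s))\frac{d\xi}{\xi-s}$. Move it to
$\re\xi=\frac12+K$, and then move the part with $k_+$ to $\re\xi=\frac12-K$. The residue is $f(s)$.
The vertical integrals are $O(T^{C+1-\delta K})$ with some $\delta>0$, and the horizontal ones are
negligible because $k_\pm$ decay rapidly.

If $\supp\Psi\subset(2,\theta)$ and $|u|\le3T$, then by Poisson summation
$\ell\hat\Psi(\ell u)=\int\Psi(\frac{\log x}\ell)x^{iu-1}dx$ differs negligibly from
$\sum_n\Psi(\frac{\log n}\ell)n^{iu-1}$. Substituting this into \eqref{repr}, we get a Dirichlet
polynomial with the coefficients
$\frac1{2\pi\sqrt n}\Psi(\frac{\log n}\ell)\int_{T/2}^{3T}f(\frac12+i\tau)n^{i\tau}d\tau$. Consequently,
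\begin{equation}\label{disc}
\parbox{0.85\textwidth}{\it if $f\in\PP[a,b]$, $[a,b]\subset(2,\theta)$, and $f\ll_\eps T^\eps$ on
the critical line, then for $T\le t\le2T$, $\eta=0$, the function $f$ differs negligibly from a
polynomial $\sum_{T^2<n<T^\theta}c_nn^{-s}$ with $\max|c_n|\to0$.}
\end{equation}

\medskip
Our next task is to control clusters of zeros.\footnote{The function $V$ below is a variant of the
typical ordinates of Soundararajan \cite{sou}, who also adapts a contour to them.} Let
$P(t)=\sum_{n\le X}b_nn^{-1/2-it}$ with $|b_n|\le\Lambda(n)$, and let $X^k\le T$. Then
\begin{equation}\label{mom}
\|P^k\|_{2,B}^2+\ell^{-2}\|(P^k)'\|_{2,B}^2\ll_B(Ck\log^2X)^k .
\end{equation}
Indeed, by the mean value theorem for Dirichlet polynomials it suffices to bound the mean of
$|P|^{2k}$ over the whole line. The higher prime powers contribute $O(\log X)$ to $P$, and for the
sum over primes this mean is at most $k!(\sum_{p\le X}\log^2p/p)^k$.

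Let $y$ run over the powers of $2$ in $[4,\ell/2]$, and let $y_*$ be the largest of them. Put
$x=T^{1/y}$, $\sigma_y=\frac12+y/\ell$, $\Lambda_x(n)=\Lambda(n)\min(1,2-\frac{\log n}{\log x})$, and
$P_y(t)=\ell^{-1}\sum_{n<x^2}\Lambda_x(n)n^{-\sigma_y-it}$. Selberg's formula
\cite[\S14.21]{tit} states that for $t\asymp T$ and $\sigma\ge\sigma_y$,
\begin{equation}\label{sel}
\begin{gathered}
\frac{\zeta'}\zeta(\sigma+it)=-\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma+it}}
+O\bigl(x^{1/2-\sigma}\ell(1+|P_y(t)|)\bigr),\\
\sum_\gamma\frac y{y^2+x_\gamma^2}\ll1+|P_y(t)| .
\end{gathered}
\end{equation}
Note that $P_{y_*}\ll1/\ell$ everywhere. Let $V=V(t)$ be the least of our powers of $2$ such that
$$
|P_y(t+v/\ell)|\le y^{-1/4}\qquad\text{for all }y\ge V,\ |v|\le y^2 .
$$
Apply \eqref{mom} with $k=y/2$, and bound the maximum of $|P_y^k|^2$ over $|v|\le y^2$ by the
integrals of the squares of $P_y^k$ and of its derivative in $v$. We see that for a given $y$ the
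condition fails on a set of measure $\ll_BTy^2(C/y)^{y/2}y^{y/4}$. Hence
\begin{equation}\label{tail}
\meas\{t\in[T/B,BT]:V(t)>y\}\ll_BTy^{-y/5} .
\end{equation}
So $\exp(CV\log\log V)$ has bounded moments for every $C$. The same is true for
$q(t)=\card\{\gamma:|x_\gamma|\le1\}$, which is $O(V)$ by \eqref{sel}.

Let $s=\frac12+it$ and $|P_y(t)|\le1$. Then for $|z_1|,|z_2|\le2y$,
\begin{equation}\label{prod}
\Bigl|\frac{\zeta(s+z_1/\ell)}{\zeta(s+z_2/\ell)}\Bigr|
=e^{O(y)}\prod_{|x_\gamma|\le4y}\Bigl|\frac{z_1-ix_\gamma}{z_2-ix_\gamma}\Bigr|,
\end{equation}
and the product has $O(y)$ factors. To see this, consider
$\ell^{-1}\frac{\zeta'}\zeta(s+z/\ell)-\sum_{|x_\gamma|\le4y}(z-ix_\gamma)^{-1}$. By \eqref{sel} it
is $O(1)$ at $z=y$. By the partial fraction expansion of $\zeta'/\zeta$, its oscillation in the disc
$|z|\le2y$ is $\ll1+\sum_{|x_\gamma|>4y}y/x_\gamma^2\ll1$. It remains to integrate.

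We deduce that for $z=u+iv$ with $0<|u|\le V$ and $t+v/\ell\asymp T$,
\begin{equation}\label{ratio}
\log\Bigl|\frac{\zeta(s)}{\zeta(s+z/\ell)}\Bigr|
\le C(V+|v|^{1/2})\log\Bigl(2+\frac{|z|}{|u|}\Bigr)+C|v|^{7/8} .
\end{equation}
Each factor in \eqref{prod} is at most $1+|z_1-z_2|/|\re z_2|$, which settles the case $|v|\le V$.
If $V<|v|\le y_*^2$, take the least $y\ge\max(V,|v|^{1/2})$ and pass from $0$ to $z$ through $y$ and
$y+iv$. By \eqref{prod} at $t$ and at $t+v/\ell$, the first step costs at most $Cy$ and the last one
at most $Cy\log(2+y/|u|)$, where $y\le2|z|$. Integration of \eqref{sel} in $\sigma$ gives
$$
\log\zeta(\sigma_y+it)=\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma_y+it}\log n}+O\bigl(y(1+|P_y(t)|)\bigr),
$$
and the $t$-derivative of this sum is $-i\ell P_y$. So the middle step costs
$O(y+|v|y^{-1/4})=O(y+|v|^{7/8})$. If $|v|>y_*^2$, use the same path with $y=y_*$; now the last sum
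is bounded, and the middle step costs $O(y_*)$. This proves \eqref{ratio}.

\medskip
The exponentials attached to the zeros enter through the functions
$$
Z_g(t)=\sum_\gamma\hat g(x_\gamma),\qquad
D_g(s)=-\frac1\ell\sum_n\frac{\Lambda(n)}{n^s}\,g\Bigl(\frac{\log n}\ell\Bigr),
\qquad g\in C_c^\infty(\mathbb R).
$$
By the explicit formula \cite[Theorem 5.12]{ik}, on the critical line and for $t\asymp T$,
\begin{equation}\label{expl}
Z_g=\begin{cases}D_g+O_g(1/\ell),&\supp g\subset(0,\infty),\\
g(0)+D_g+D_g^*+O_g(1/\ell),&g\text{ even}.\end{cases}
\end{equation}
Since $q$ has bounded moments, Minkowski's inequality gives
\begin{equation}\label{Zp}
\limsup_{T\to\infty}\|Z_g\|_{p,B}\ll_{p,B}\sum_{j\in\mathbb Z}\max_{|x-j|\le1}|\hat g(x)| .
\end{equation}
Call $f$ {\it tame} if it has bounded moments and is a finite sum $\sum c_jT^{-\alpha_j(s-1/2)}$ with
$\sum|c_j|\le T^{O(1)}$, the {\it frequencies} $\alpha_j$ lying in a fixed interval $[a,b]$. Then
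$f\in\PP[a,b]$. Tame functions form an algebra closed under $f\mapsto f^*$. Every $D_g$ is tame: to
bound its $2k$-th moment, split $g$ on $[0,\infty)$ into a part supported in $[0,1/k]$, covered by
\eqref{mom}, and a part supported in $(0,\infty)$, covered by \eqref{expl} and \eqref{Zp}.

We denote the average over the zeros by
$$
[f]=\frac{2\pi}{T\ell}\sum_{T\le\gamma\le2T}w(\rho)f(\rho),
$$
so that $[1]\to1$. Let $f\in\PP[-b,b]$, and let $\Psi$ be even and equal to $1$ near $[-b,b]$.
Applying \eqref{repr} to $wf$ at the zeros and summing, we find that $[f]-\langle f,Z_\Psi\rangle$
is negligible. By \eqref{expl} and \eqref{orth}, with errors $O((1+\|f\|_1)/\ell)$,
\begin{align}
\label{av1}[f]&=\langle f,1+D_\Psi+D_\Psi^*\rangle,\\
\label{av2}[f]&=\langle f,D_\Psi\rangle\quad\text{if $f$ is of positive spectrum.}
\end{align}
Also, Plancherel's theorem, applied to the sums over $T\le\gamma\le2T$, gives
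\begin{equation}\label{nu}
\langle Z_g,Z_h\rangle=\int gh\,d\nu_T+o(1),\qquad
d\nu_T(\alpha)=\frac{2\pi}{T\ell}\Bigl|\sum_{T\le\gamma\le2T}T^{i\alpha\gamma}\Bigr|^2d\alpha .
\end{equation}
By \eqref{Zp} the measures $\nu_T$ are uniformly bounded on compact sets.

\medskip
We come to the restricted shift statement: a function with frequencies in $[0,\theta+1)$ is a
combination of admissible shifts of $\zeta$ plus a term determined by its values at the zeros. Put
$\Omega(r)=r/\log^2(e+r)$. By Ingham's construction \cite{ing} (an infinite convolution of
normalized indicators of intervals of lengths $C/(n\log^2n)$, $n\ge n_0$), there is an entire
function $\Phi$ with
$$
\Phi(0)=1,\qquad|\Phi(\omega)|\ll\max(e^{\re\omega/3},e^{\re\omega/2})\,e^{-\Omega(|\omega|)} .
$$
By \cite[Theorem 9.7]{tit}, choose $T_1=T/4+O(1)$ and $T_2=4T+O(1)$ such that $1/\zeta$ is bounded by
a power of $T$ on the lines $t=T_1$, $t=T_2$ for bounded $\eta$. Let $\theta>6$, and let $f$ be tame
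with frequencies in $[a,b]\subset[0,\theta+1)$. For $T/2\le t\le3T$ define
\begin{equation}\label{Q}
Q(s)=\frac1{2\pi i}\oint\frac{f(\xi)}{\zeta(\xi)}\,\frac{\Phi(\theta\ell(\xi-s))}{\xi-s}\,d\xi,
\qquad J=f-\zeta Q .
\end{equation}
The contour is any rectangle with horizontal sides at the heights $T_1,T_2$ which has $s$ and the
critical line between its vertical sides. The horizontal sides contribute negligibly. The residue
at $s$ is $f(s)/\zeta(s)$, so $J$ equals $-\zeta(s)$ times the sum of the residues at the
zeros.\footnote{If the zeros are simple, $J$ is a Lagrange series in the functions
$\zeta(s)\Phi(\theta\ell(\rho-s))/(s-\rho)$, which play the role of $G(z)/(z-\lambda)$ in
\cite{bbb}. For a related expansion of Levinson's polynomial see \cite{bcf}, and for vectors
attached to the zeros and orthogonal to the shifts see \cite{bur}.} We claim that
\begin{equation}\label{spec}
Q\in\PP\bigl[\min(a,\tfrac\theta3),\max(b-1,\tfrac\theta2)\bigr],\qquad
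J\in\PP\bigl[\tfrac\theta3,\tfrac\theta2+1\bigr] .
\end{equation}
For $Q$, put the vertical sides at $\re\xi-\frac12=\max(\eta,0)+1$ and $\min(\eta,0)-1$. By
\eqref{inv}, up to a fixed power of $T$, the right and left sides give $T^{-a\eta}$ and
$T^{-\theta\eta/3}$ if $\eta\ge0$, and they give $T^{-\theta\eta/2}$ and $T^{-(b-1)\eta}$ if
$\eta\le0$. For $J$ and $|\eta|\ge2$, write the sum of the residues as the integral over the
rectangle with the sides $\re\xi=\frac12\pm1$, and use $\zeta\in\PP[0,1]$.

Now let $s=\frac12+it$, write $\xi=s+\omega/(\theta\ell)$, and put
$$
f^\#(t)=\int_{\mathbb R}\Bigl|f\Bigl(s+\frac{i\tau}{\theta\ell}\Bigr)\Bigr|e^{-|\tau|^{1/2}}d\tau .
$$
Then $\|f^\#\|_p\ll\|f\|_{p,4}+o(1)$, and $f^\#\ll_\eps T^\eps$ for $t\asymp T$ by H\"older's
inequality. Take a Gevrey function $\chi$ supported in $[-1,3]$ and equal to $1$ on $[0,2]$, with
$\tilde\chi(\omega)=\int\chi(\alpha)e^{\alpha\omega}d\alpha\ll e^{3|\re\omega|-|\omega|^{1/2}}$.
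Fourier inversion gives
$f(\xi)=\frac1{2\pi}\int f(s+\frac{i\tau}{\theta\ell})\tilde\chi(i\tau-\omega)\,d\tau$, whence
\begin{equation}\label{off}
|f(\xi)|\ll e^{3|\re\omega|+|\omega|^{1/2}}f^\#(t).
\end{equation}
Taking the sides $\re\xi=\frac12\pm\eps$ in \eqref{Q}, we see that $Q\ll_\eps T^\eps$ on the
critical line for every $\eps>0$.

To estimate $\zeta Q$, we take instead the sides $\re\omega=\pm V(t)$. On them, by \eqref{ratio}
with $z=\omega/\theta$, we have
$\log|\zeta(s)/\zeta(\xi)|\le CV\log(2+|\omega|/V)+C|\omega|^{7/8}$. Moreover,
$$
CV\log(2+\lambda)-\tfrac12\Omega(\lambda V)\le C'V\log\log V,\qquad\lambda\ge1 .
$$
This is clear for $\lambda\le\log^4V$, and for larger $\lambda$ we have
$\Omega(\lambda V)\gg\lambda^{1/2}V$. Together with \eqref{off} this gives, on the vertical sides,
\begin{equation}\label{ker}
\Bigl|f(\xi)\frac{\zeta(s)}{\zeta(\xi)}\Phi(\omega)\Bigr|\ll W(t)f^\#(t)e^{-|\omega|^{1/2}},
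\qquad W=\exp(CV\log\log V),
\end{equation}
with constants independent of $\theta$ and $f$. Hence, up to a negligible error,
\begin{equation}\label{pt}
|\zeta Q|+|J|\ll Wf^\#,\qquad\eta=0,\quad T\le t\le2T .
\end{equation}
By \eqref{tail}, all the norms $\|\zeta Q\|_p$ and $\|J\|_p$ are bounded.

\medskip
We can now use optimality. Let $\theta_*$ be an accumulation point of $\Theta$. Fix an even $\Psi$
equal to $1$ on $[-\theta_*-3,\theta_*+3]$, and put $D=D_\Psi$, $E_\theta=1-\zeta L_\theta$. Let
$\theta\in\Theta$, $|\theta-\theta_*|<1/20$, and let $f$ be tame with frequencies in $[a,b]$, where
$b-a\le1$. We claim that
\begin{equation}\label{key}
\langle\theta E_\theta-D,f\rangle\to0\quad\text{if }b<\theta+1,\qquad
\langle E_\theta,f\rangle\to0\quad\text{if }a>\theta+1 .
\end{equation}
The second relation follows from \eqref{orth}, as $E_\theta\in\PP[0,\theta+1]$. Since
$\sum_{k|n}\mu(k)\log k=-\Lambda(n)$, the Dirichlet series of $\theta E_\theta-D$ has no terms with
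$n\le T^\theta$. So this function is in $\PP[\theta,b']$ for some $b'$, and \eqref{orth} gives the
first relation when $b<\theta$.

If $\theta\le b<\theta+1$, then $a>2$, and we write $f=\zeta Q+J$. By \eqref{spec} and \eqref{orth},
$\langle\theta E_\theta-D,J\rangle\to0$. By \eqref{av2},
$\langle\zeta Q,D\rangle=[\zeta Q]+o(1)=o(1)$. Finally, by \eqref{spec} and \eqref{disc}, for each
fixed $\lambda\in\mathbb C$ the function $L_\theta+\lambda Q$ differs negligibly from a mollifier of
length $T^\theta$. Optimality, \eqref{bdd} and \eqref{pt} yield
$$
2\re\bar\lambda\langle E_\theta,\zeta Q\rangle\le|\lambda|^2\|\zeta Q\|_2^2+o(1).
$$
Taking small real and imaginary $\lambda$ of both signs, we get
$\langle E_\theta,\zeta Q\rangle\to0$. This proves \eqref{key}.

Take two points $\theta_1<\theta_2$ of $\Theta$ with $|\theta_j-\theta_*|<1/20$, and put
$$
d=\theta_2-\theta_1,\qquad\Delta=[\theta_1+1,\theta_2+1],\qquad
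G=\theta_2E_{\theta_2}-\theta_1E_{\theta_1} .
$$
Below, the implied constants depend only on $\theta_*$ and $\Psi$. We have $G(\rho)=d$ at all the
zeros, and $\|G\|_2\ll1$ by \eqref{bdd}. By \eqref{key},
\begin{equation}\label{narrow}
\langle G,f\rangle\to0
\end{equation}
for every tame $f$ whose frequencies lie in a closed interval of length at most $1$ disjoint from
$\Delta$. Thus $G$ is constant on the zeros, although its spectrum is narrow and far from the origin.

Let $h$ be a bump function at scale $d$: we require that $0\le h\le1$, $h=1$ near $\Delta$,
$\supp h\subset\Delta'=\Delta+[-d,d]$, and $|\hat h(x)|\ll d/(1+d^2x^2)$. Let $\psi$ be even, with
$0\le\psi\le1$, $\psi=1$ on $[0,3d]$ and $\psi=0$ on $[4d,\infty)$. By \eqref{expl}, \eqref{Zp} and
\eqref{mom},
\begin{equation}\label{small}
\limsup\|D_h\|_6\ll1,\qquad\|D_\psi\|_4\ll d .
\end{equation}
A smooth partition of unity splits $D-D_h$ into finitely many functions covered by \eqref{narrow}.
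So, by \eqref{av2},
$$
\langle G,D_h\rangle=\langle G,D\rangle+o(1)=[G]+o(1)=d+o(1).
$$
The frequencies of $D_h(D-D_\psi)$ are at least $\theta_2+1+d$, and those of $D_h(D-D_\psi)^*$ are
at most $\theta_1+1-d$. After we split $D-D_\psi$, these products are also covered by
\eqref{narrow}. Hence \eqref{av1} gives
$$
d\,\overline{[D_h]}=[GD_h^*]=\langle G,D_h(1+D+D^*)\rangle+o(1)
=d+\langle G,D_h(D_\psi+D_\psi^*)\rangle+o(1).
$$
By \eqref{av2}, $|[D_h]|\le\|D_h\|_2\|D\|_2+o(1)$. By H\"older's inequality and \eqref{small}, the
last inner product is $O(d\|D_h\|_4)$. Dividing by $d$, we obtain $\liminf\|D_h\|_4\gg1$. Since
$\|D_h\|_4^4\le\|D_h\|_2\|D_h\|_6^3$, it follows that $\liminf\|D_h\|_2\gg1$. In view of
\eqref{expl} and \eqref{nu}, this means that
$$
\liminf_{T\to\infty}\nu_T(\Delta')\gg1 .
$$

Fix once and for all a vague limit point $\nu$ of the measures $\nu_T$. Then $\nu(\Delta')\gg1$, and
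letting $\theta_1,\theta_2\to\theta_*$ we see that $\nu$ has an atom at $\theta_*+1$. A locally
finite measure has at most countably many atoms. So $\Theta$ has at most countably many accumulation
points, and is therefore at most countable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
We keep the above notation. We have
$\int g\,d\nu_T=\frac{2\pi}{T\ell}\sum_{T\le\gamma,\gamma'\le2T}\hat g(\ell(\gamma-\gamma'))$, and
the bound $\|q\|_{2,B}\ll1$ controls the tails of this sum. So the pair correlation conjecture gives
$\nu_T\to\delta_0+\min(|\alpha|,1)\,d\alpha$. By \eqref{orth}, \eqref{expl} and \eqref{nu}, for even
$g,h$,
\begin{equation}\label{pcc}
\re\langle D_g,D_h\rangle\to\int_0^\infty g(\alpha)h(\alpha)\min(\alpha,1)\,d\alpha .
\end{equation}

For any mollifier $M$ of length $T^\theta$, the function $E=1-\zeta M\in\PP[0,\theta+1]$ is of
positive spectrum and equals $1$ at the zeros. By \eqref{av2},
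$1+o(1)\le\|E\|_2(\|D_\Psi\|_2+o(1))$. Let $\Psi$ decrease to the indicator of
$[-\theta-1,\theta+1]$. Then \eqref{pcc} gives the lower bound.

Now let $\theta>6$ and $\kappa=1/(\theta+\frac12)$. In the estimates below $T$ is large in terms of
$\theta$, and the implied constants do not depend on $\theta$. Choose an even $g$ with $0\le g\le1$,
$g=1$ on $[0,\theta+1-2/\theta]$, $g=0$ on $[\theta+1-1/\theta,\infty)$, $\int|g'|\ll1$ and
$\int|g''|\ll\theta$. Apply \eqref{Q} to
$$
f=1-\kappa D_g .
$$
Since $\mu*\Lambda=-\mu\log$, the Dirichlet series of $f/\zeta$ begins with
$$
M_0(s)=\sum_{n\le T^{\theta/3}}\frac{\mu(n)}{n^s}\Bigl(1-\frac{\kappa\log n}{\ell}\Bigr).
$$
From $Q=f/\zeta-J/\zeta$ and \eqref{spec} we get $Q-M_0\in\PP[\theta/3,\theta-1/\theta]$. In view of
\eqref{inv}, we can apply \eqref{disc} to this difference. Thus $Q$ differs negligibly from a
mollifier $M$ of length $T^\theta$ with $|a(n)|\le1+o(1)$, and $1-\zeta Q=\kappa D_g+J$.

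The functions $J$ and $f$ agree at the zeros. So, by \eqref{av2},
$$
\langle J,D_g\rangle=[f]+o(1)=1-\kappa\langle D_g,D_\Psi\rangle+o(1),
$$
where $\Psi$ is even and equals $1$ near $\supp g$. By \eqref{pcc}, both $\|D_g\|_2^2$ and
$\re\langle D_g,D_\Psi\rangle$ are $1/\kappa+O(1/\theta)$. Therefore
\begin{equation}\label{main}
I(M)=\kappa^2\|D_g\|_2^2+2\kappa\re\langle J,D_g\rangle+\|J\|_2^2+o(1)
=\kappa+O(\theta^{-3})+\|J\|_2^2 .
\end{equation}

To bound $J$, we first show that $f$ is small at the zeros:
\begin{equation}\label{res}
[\,|f|^2\,]\ll\theta^{-2}\log^2\theta .
\end{equation}
On $[0,\infty)$ write $g=g_0+g_1$, where $g_0$ is a fixed cutoff, equal to $1$ near $0$ and
supported in $[-1,1]$, and $\supp g_1\subset(0,\infty)$. Then $\hat g_1(0)=\theta+O(1)$ and
$|\hat g_1(x)|\ll\min(\theta,1/|x|,\theta/x^2)$. In particular, \eqref{expl} and \eqref{Zp} give
$\|f\|_{p,4}\ll_p1$. Let $q_u(\gamma)$ be the number of zeros, other than $\rho$ itself, with
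$\ell|\gamma'-\gamma|\le u$. By \eqref{expl} at $t=\gamma$,
$$
\theta|f(\rho)|\ll1+|D_{g_0}(\rho)|+\sum_{u}\frac{q_u(\gamma)}u
+\sum_{j\ne0}\min\Bigl(\frac1{|j|},\frac\theta{j^2}\Bigr)q\Bigl(\gamma+\frac j\ell\Bigr),
$$
where $u$ runs over the powers of $2$ in $[1/\theta,1]$. By \eqref{av1}, $[\,|D_{g_0}|^2\,]\ll1$.
The terms with $|j|>T$ add up to $o(1)$. For $|j|\le T$, H\"older's inequality gives
$$
[\,q(\gamma+j/\ell)^p\,]\ll\frac1T\int_{T/2}^{3T}
q(t)\Bigl(q\Bigl(t+\frac{j-1}\ell\Bigr)+q\Bigl(t+\frac{j+1}\ell\Bigr)\Bigr)^pdt\ll_p1 .
$$
By the pair correlation conjecture $[q_u]\ll u^3$, so
$[q_u^2]\le[q_u]^{2/3}[q^4]^{1/3}\ll u^2$. Now \eqref{res} follows from Minkowski's inequality.

Let $0<\eps<1$ and $R=\theta^{\eps/3}$. Call $t\in[T,2T]$ {\it bad} if at least two zeros satisfy
$|\theta x_\gamma|\le3R$, or if $W(t)>R$, or if $t$ is within $2T^{2/3}$ of $T$ or $2T$. There are
$O(T\ell(R/\theta)^3)$ pairs of zeros with $\ell|\gamma-\gamma'|\le6R/\theta$, not counting a zero
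paired with itself, and $W$ has bounded moments. So the bad set has measure
$\ll_\eps T(R/\theta)^4$. By \eqref{pt} and H\"older's inequality, its contribution to $\|J\|_2^2$ is
$$
\ll_\eps\|Wf^\#\|_8^2\,(R/\theta)^3\ll\theta^{-3+\eps} .
$$

Let $t$ be neither bad nor an ordinate. We can choose $R'\in\{R,2R\}$ so that $\pm R'$ are at
distance at least $R/2$ from all the points $\theta x_\gamma$. Recall that $J$ is $-\zeta(s)$ times
the sum of the residues at the zeros in \eqref{Q}. The residues with $|\theta x_\gamma|>R'$ add up
to the integral around the two parts of the rectangle $|\re\omega|\le V$ on which
$|\im\omega|\ge R'$. On the two new horizontal sides apply \eqref{prod} with $y=V$, $z_1=0$,
$z_2=\omega/\theta$. Each factor is at most
$$
1+\frac{|\omega|}{\max(|\re\omega|,R/2)}\le6,
$$
so $|\zeta(s)/\zeta(\xi)|\le e^{CV}$ there. Together with \eqref{off} and \eqref{ker}, this shows
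that these zeros contribute $O(Wf^\#e^{-\sqrt R})$ to $J$, up to a negligible error, provided that
the absolute constant in the definition of $W$ is large enough.

At most one zero $\rho$ remains. It is simple, $|\theta x_\gamma|\le2R$, and all the other zeros
satisfy $|\theta x_{\gamma'}|>3R$. Letting $z_2\to ix_\gamma$ in \eqref{prod}, we see that its
contribution has modulus
$$
\Bigl|\frac{f(\rho)\,\zeta(s)\,\Phi(i\theta x_\gamma)}{\zeta'(\rho)(s-\rho)}\Bigr|
\ll W|f(\rho)|\,e^{-|\theta x_\gamma|^{1/2}} .
$$
Here $W\le R$ and $w(\rho)\ge1/2$. Squaring, integrating and using \eqref{res}, we conclude that
$$
\|J\|_2^2\ll_\eps\theta^{-3+\eps}+R^2e^{-2\sqrt R}+\frac{R^2}\theta[\,|f|^2\,]\ll_\eps\theta^{-3+\eps} .
$$
With \eqref{main} this gives the upper bound. Finally,
$\frac1\theta-\kappa=\frac1{\theta(2\theta+1)}$ exceeds the error term for large $\theta$, so
\eqref{conj} fails.
\end{proof}

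\end{document}
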